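\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\da}{\downarrow}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Extremal distributions in Burkholder's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given the distribution of the modulus of a martingale, we find an explicit extremal distribution among the martingales differentially subordinate to it, and among those to which it is subordinate. We give applications to sharp $\phi$-moment inequalities and to Bregman variation.
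\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Let $X$ be a martingale and let $Y$ be differentially subordinate to $X$, for instance a stochastic integral against $X$ with integrand bounded by $1$ (definitions are given below). Burkholder \cite{B84,B91} proved that $\|Y\|_p\le \max\{p-1,1/(p-1)\}\|X\|_p$ for $1<p<\infty$, and that the constant is optimal; see Wang \cite{W} for continuous time. The optimal constants have since been found for many other pairs of functionals, see, e.g., Suh \cite{Suh}, Os\k{e}kowski \cite{O10,Obook}, and Kami\'nski and Os\k{e}kowski \cite{KO}. As a rule, each of these results has its own special function and its own extremal example. General convex functions of martingales are also the subject of Bogdan, Kutek and Pietruska-Pa\l{}uba \cite{BKP}, who express $\E\phi(X_t)$ as the expected \textit{Bregman variation} of $X$, and whose paper was our starting point.

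In this work we prescribe the whole distribution of one of the two martingales. With a nonincreasing integrable function $h\ge0$ on $(0,1)$ we associate
\begin{equation}\label{e.W}
W_h(u):=\int_u^1h^2+\frac1u\Big(\int_0^uh\Big)^2,\quad 0<u<1,\qquad W_h(1):=0,
\end{equation}
and we let $-(\Lambda h)^2$ be the slope of the greatest convex minorant of $W_h$. We prove that
\begin{align}
\max\big\{\E\Phi(|Y_1|):\ |X_1|\text{ is distributed as }h\big\}&=\int_0^1\Phi(\Lambda h),\label{e.max}\\
\min\big\{\E\Psi(|X_1|):\ |Y_1|\text{ is distributed as }h\big\}&=\int_0^1\Psi(\Lambda h).\label{e.min}
\end{align}
Here $\Phi(\sqrt{\cdot})$ is any increasing concave function, $\Psi(\sqrt{\cdot})$ is any increasing convex function, and $h\in L^2$ in \eqref{e.min}. One pair of continuous processes, depending only on $h$, is extremal for all these functions at once. In particular, we obtain the exact maximum of $\|Y_1\|_p$, $0<p\le2$, for every distribution of $|X_1|$, and the exact minimum of $\|X_1\|_p$, $p\ge2$, for every distribution of $|Y_1|$. More generally, an inequality between a functional of this kind and an \textit{arbitrary} functional of the other distribution is equivalent, with the same constants, to an inequality for monotone functions of one variable.

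The result plays for stochastic integrals the part which the theorems of Blackwell and Dubins \cite{BD} and Dubins and Gilat \cite{DG} play for the maximal function; see also Baernstein \cite{Bae} for the conjugate function. Two earlier results are closest to ours. Astashkin, Huang, Pliev, Sukochev and Zanin \cite{AHPSZ} describe the distributions of Haar martingale transforms by the Calder\'on operator, up to multiplicative constants. Stolyarov, Vasyunin and Zatitskii \cite{SVZ} give exact bounds when one of the martingales has terminal value of constant modulus. We use a finite version of their theorem as a building block, and we prove it directly in Proposition~\ref{p.strip}. Our upper bounds are short consequences of two special functions familiar from the integration method \cite{B91,O11,Obook}. The main point is that these bounds are attained for every distribution.

The rest of this section concerns rearrangements and martingales. The main result is Theorem~\ref{t.main}. We prove its first part in Subsection~\ref{ss.bounds} and its second part in Subsections~\ref{ss.strip} and~\ref{ss.constr}. Section~\ref{s.app} contains applications, among them a sharp Burkholder inequality for Young functions (Theorem~\ref{t.phi}) and a comparison of Bregman and quadratic variations. The two special functions are treated in Appendix~\ref{a.U}.

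Throughout, $a\wedge b:=\min\{a,b\}$ and $a_+:=\max\{a,0\}$. Integrals without a differential are taken with respect to the Lebesgue measure.

\subsection{Rearrangements}
For a random variable $\xi$, let $\xi^\da$ be the nonincreasing right-continuous function on $(0,1)$ which has the distribution of $|\xi|$. Let $\D$ be the set of nonnegative, nonincreasing, right-continuous, integrable functions on $(0,1)$. All such functions are extended by $0$ to $[1,\infty)$. For $h\in\D$ we put
\[
Hh(u):=\frac1u\int_0^uh,\qquad Th(u):=Hh(u)-h(u),\qquad u>0.
\]
For the operator $T$ and its relation to the Beurling--Ahlfors transform, see Strzelecki \cite{Str}. Since $u(Hh)'(u)=-Th(u)$ a.e., differentiation gives
\begin{equation}\label{e.WT}
Hh(u)=\int_u^\infty Th(s)\frac{{\rm d}s}s,\qquad W_h(u)=\int_u^\infty(Th)^2,\qquad 0<u<1.
\end{equation}
In particular, $W_h$ is nonincreasing. If $h\in L^2$, then $W_h(0+)=\|h\|_2^2$, and
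\begin{equation}\label{e.V}
V_h(u):=\|h\|_2^2-W_h(u)=\int_0^u(Th)^2=\min_{t\in\R}\int_0^u(h-t)^2,\qquad 0<u<1.
\end{equation}
Thus $V_h(u)/u$ is the variance of $h$ on $(0,u)$. We let $V_h(0):=0$ and $V_h(1):=\|h\|_2^2$.

\begin{dfn}
For $h\in\D$, let $\check W_h$ be the greatest convex minorant of $W_h$ on $(0,1]$, and let
\[
\Lambda h(u):=\big(-\check W_h'(u+)\big)^{1/2},\qquad 0<u<1.
\]
\end{dfn}

The function $\check W_h$ is nonnegative and vanishes at $1$. Hence $\Lambda h$ is well defined and nonincreasing, and $\check W_h(u)=\int_u^1(\Lambda h)^2$. Note that $\int_u^1h^2$ is a convex minorant of $W_h$. So for $h\in L^2$ we have $\|\Lambda h\|_2=\|h\|_2$, and
\begin{equation}\label{e.Vhat}
\hat V_h(u):=\int_0^u(\Lambda h)^2\quad\text{is the least concave majorant of $V_h$ on $[0,1]$.}
\end{equation}

\subsection{Martingales}
We follow Protter \cite{P}. Filtrations satisfy the usual conditions and are allowed to vary. Processes are c\`adl\`ag, take values in a separable real Hilbert space, and are indexed by $[0,1]$ unless we say otherwise. We let $X_{0-}:=0$, so that the quadratic variation satisfies $[X]_0=|X_0|^2$.

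\begin{dfn}
We call $(X,Y)$ a subordinate pair if $X$ is a martingale, $Y$ is a local martingale, and $[X]-[Y]$ is nonnegative and nondecreasing.
\end{dfn}

In this case $|\Delta Y_s|\le|\Delta X_s|$ for all $s\ge0$. If $X_1\in L^2$, then $Y$ is a square integrable martingale and $\|Y_1\|_2\le\|X_1\|_2$.

\section{Extremal distributions}

\subsection{The main result and the upper bounds}\label{ss.bounds}

\begin{thm}\label{t.main}
{\rm (1)} Let $(X,Y)$ be a subordinate pair, $f:=X_1^\da$ and $g:=Y_1^\da$. Then
\begin{equation}\label{e.A}
\int_u^1g^2\le\int_u^1(\Lambda f)^2,\qquad 0<u<1.
\end{equation}
If $f\in L^2$, then also
\begin{equation}\label{e.B}
\int_0^u(\Lambda g)^2\le\int_0^uf^2,\qquad 0<u\le1.
\end{equation}

{\rm (2)} For every $h\in\D$ there are a continuous real martingale $M$ and a continuous real local martingale $N$, both starting from $0$, such that
\[
[M]=[N],\qquad M_1^\da=h,\qquad N_1^\da=\Lambda h.
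\]
If $h\in L^2$, then both are square integrable martingales.
\end{thm}

So $(X,Y)=(M,N)$ gives equality in \eqref{e.A} for all $u$, with $f=h$. For $h\in L^2$, the pair $(X,Y)=(N,M)$ gives equality in \eqref{e.B} for all $u$, with $g=h$.

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
For $x,y,t\ge0$ let
\begin{equation}\label{e.U}
U_t(x,y):=\big((y-t)^2-x^2\big)\mathbf 1_{x+y\ge t},\qquad \widetilde U_t(x,y):=U_t(y,x)+y^2-x^2.
\end{equation}
By Lemma~\ref{l.U}, $\E\widetilde U_t(|X_1|,|Y_1|)\le0$, and $\E U_t(|X_1|,|Y_1|)\le0$ if $f\in L^2$. We claim that for $a,\lambda\ge0$ and $t:=a+\lambda$,
\begin{equation}\label{e.pt}
\big((y-t)^2-\lambda^2\big)\mathbf 1_{y>a}\le U_t(x,y)+(x^2-\lambda^2)_+.
\end{equation}
If $x+y<t$, then $y<t$, so the left-hand side is nonpositive. If $x+y\ge t$, then the right-hand side is $(y-t)^2-x^2\wedge\lambda^2$. This settles the case $y>a$. For $y\le a$ we have $t-y\ge\lambda$, so the right-hand side is nonnegative. The claim follows.

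Fix $u\in(0,1)$. Suppose that $f\in L^2$, and take $a=g(u)$ and $\lambda=f(u)$. The expectation of \eqref{e.pt} at $(|X_1|,|Y_1|)$ gives
\[
\int_0^u\big((g-t)^2-\lambda^2\big)\le\int_0^u(f^2-\lambda^2).
\]
By \eqref{e.V} and $\|g\|_2\le\|f\|_2$, we get
\begin{equation}\label{e.B0}
V_g(u)\le\int_0^uf^2,\qquad 0\le u\le1.
\end{equation}
The right-hand side is concave, so \eqref{e.Vhat} yields \eqref{e.B}.

Now let $f$ be general. With $x$ and $y$ interchanged, \eqref{e.pt} reads
\[
y^2\wedge\lambda^2\le\widetilde U_t(x,y)+\begin{cases}x^2,&x\le a,\\ \lambda^2+2tx-t^2,&x\ge a.\end{cases}
\]
We take $a=f(u)$ and $\lambda=g(u)$, and obtain
\[
u\lambda^2+\int_u^1g^2\le\int_u^1f^2+u\big(\lambda^2+2tHf(u)-t^2\big)\le u\lambda^2+W_f(u).
\]
Thus
\begin{equation}\label{e.A0}
\int_u^1g^2\le W_f(u),\qquad 0<u\le1.
\end{equation}
The left-hand side is convex, which gives \eqref{e.A}.
\end{proof}

\subsection{Martingales in a strip}\label{ss.strip}
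In this subsection and the next, time runs over $[0,\infty)$.

\begin{dfn}
A zigzag from $(m,n)\in\R^2$ is a bounded process $(M,N)$ of the form
\[
M_s=m+B_{s\wedge\tau},\qquad N_s=n+\int_0^{s\wedge\tau}v_r\dd B_r,
\]
where $B$ is a Brownian motion in some filtration, $v$ is predictable with values $\pm1$, and $\tau$ is a finite stopping time.
\end{dfn}

For a zigzag, $M$, $N$ and $M^2-N^2$ are bounded martingales. Zigzags can be stopped and concatenated. They can also be mixed, by an independent random choice at time $0$.

We shall describe the position of a zigzag by the unordered pair of numbers $\{M-N,M+N\}$. Thus the point $(t,0)$ is $\{t,t\}$, and the points $(y,\pm\lambda)$ are $\{y-\lambda,y+\lambda\}$. A constant $v$ freezes one of the two numbers. So we may \textit{run} either number until it hits one of two levels surrounding it, while the other one stays in place.

\begin{lem}\label{l.stop}
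Let $(M,N)$ be a zigzag from $(m,0)$ with $|N_\tau|=\lambda>0$. Suppose that $t\ge m$ and $M_\tau\in(-\infty,t-\lambda]\cup\{t+\lambda\}$. Let $\sigma$ be the first time when $M=t$. Then $N_\sigma=0$ on $\{\sigma<\infty\}$, and given this event, $M_\tau=t\pm\lambda$ with equal probabilities. Moreover, $\PP(\sigma<\infty)=2\PP(M_\tau=t+\lambda)$.
\end{lem}
\begin{proof}
The bounded martingale $(M-t)^2-N^2$ has a nonnegative terminal value, so it is nonnegative. At time $\sigma$ it equals $-N_\sigma^2$. Hence it vanishes at $\sigma$ and afterwards, and $M_\tau=t\pm\lambda$ on $\{\sigma<\infty\}$. The two values are equally likely because $M$ is a martingale. Finally, $M_\tau=t+\lambda$ implies $\sigma<\infty$.
\end{proof}

An \textit{upper portion} of a measure $\nu$ on $\R$ is a nonzero measure $\nu'\le\nu$ which, for some $a$, agrees with $\nu$ on $(a,\infty)$ and vanishes on $(-\infty,a)$. \textit{Lower portions} are defined symmetrically. The mean and the variance of a portion refer to its normalization.

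Stolyarov, Vasyunin and Zatitskii \cite{SVZ} showed that for transforms of a centered variable of constant modulus, the suprema of integral functionals are those over a sphere-type subset of BMO, namely over the functions of given mean whose variance and squared BMO norm equal $\lambda^2$. Their proof rests on the structure of Bellman functions on BMO. We need the following constructive counterpart.

\begin{prop}\label{p.strip}
Let $\nu$ be a finitely supported probability measure with mean $m$ and variance $\lambda^2>0$. If all its upper and lower portions have variance at most $\lambda^2$, then there is a zigzag from $(m,0)$ such that $M_\tau$ has the law $\nu$ and $|N_\tau|=\lambda$.
\end{prop}

\begin{proof}
We may assume that $\lambda=1$. Let $y_1<\dots<y_n$ be the atoms of $\nu$, and
\[
\psi_\nu^+(t):=\int_{y>t-1}\big((y-t)^2-1\big)\nu({\rm d}y),\qquad
\psi_\nu^-(t):=\int_{y<t+1}\big((y-t)^2-1\big)\nu({\rm d}y).
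\]
These functions are continuous in $t$ and linear in $\nu$. The function $\psi_\nu^+$ is convex on each interval whose interior contains no point $y_i+1$, and it vanishes for $t\ge y_n+1$. Symmetric statements hold for $\psi_\nu^-$. Whenever $\nu$ has mean $m$ and variance $1$, we have $\psi_\nu^\pm(m)\le0$, because the integral over $\R$ is zero and the omitted part is nonnegative.

\smallskip
\textit{Step 1: linear conditions.} If $t$ is a local maximum of $\psi_\nu^+$, then the signs of the one-sided derivatives give
\[
\int_{y\ge t-1}(y-t)\,\nu({\rm d}y)\le0\le\int_{y>t-1}(y-t)\,\nu({\rm d}y).
\]
Adding a suitable part of the atom at $t-1$ to the restriction of $\nu$ to $(t-1,\infty)$, we get a measure $\nu'$ with
\begin{equation}\label{e.portion}
\int(y-t)\,\nu'({\rm d}y)=0,\qquad\int\big((y-t)^2-1\big)\nu'({\rm d}y)=\psi_\nu^+(t).
\end{equation}
So a positive maximum of $\psi_\nu^+$ on $[m,\infty)$ would produce an upper portion of variance greater than $1$. By this and symmetry,
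\begin{equation}\label{e.adm}
\psi_\nu^+\le0\ \text{ on }[m,\infty),\qquad\psi_\nu^-\le0\ \text{ on }(-\infty,m].
\end{equation}
Call a finitely supported probability measure \textit{admissible} if it has variance $1$ and satisfies \eqref{e.adm}, with $m$ its mean. We prove the assertion for all admissible measures, by induction on $n$. Admissibility implies
\begin{equation}\label{e.gaps}
y_{i+1}-y_i\le2,\qquad y_1\le m-1,\qquad y_n\ge m+1.
\end{equation}
Indeed, both $\psi_\nu^+$ and $\psi_\nu^-$ are positive at the midpoint of a gap longer than $2$. If $t:=y_1+1>m$, then $\psi_\nu^+(t)=(t-m)^2>0$. The third inequality is symmetric.

\smallskip
\textit{Step 2: at most three atoms.} If $n=2$, then the atoms are $m\pm1$ by \eqref{e.gaps}, and we run one of the numbers to $m\pm2$. Let $n=3$, and put $p:=y_1+1$, $q:=y_3-1$, $r:=y_2+1$. By \eqref{e.gaps},
\[
y_2-1\le p\le m\le q\le r,\qquad p<r.
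\]
Starting from $\{m,m\}$, we first run each of the two numbers in turn until it hits $p$ or $q$. Then we use the following cycle, a variant of the square of Aumann and Hart \cite{AH} and Tartar.
\begin{itemize}
\item[(a)] Freeze $p$, and run the other number to $y_1-1$ (stop) or to $r$ (go to (b)).
\item[(b)] Freeze $r$, and run the other number to $y_2-1$ (stop) or to $q$ (go to (c)).
\item[(c)] Freeze $q$, and run the other number to $y_3+1$ (stop) or to $p$ (go to (a)).
\end{itemize}
We enter at (a) if one of the numbers is $p$, and at (c) otherwise. When (c) is reached from (b), it stops with probability $(r-p)/(y_3+1-p)>0$. So the procedure ends, with $|N_\tau|=1$ and $M_\tau\in\{y_1,y_2,y_3\}$. By the martingale property, $M_\tau$ has mean $m$ and variance $1$. These two moments determine a law on three points, so the law is $\nu$.

\smallskip
\textit{Step 3: induction.} Let $n\ge4$. Consider all the admissible measures with mean $m$ carried by $\{y_1,\dots,y_n\}$. By convexity, it suffices to test \eqref{e.adm} at the points $y_i+1>m$ for $\psi^+$, and at the points $y_i-1<m$ for $\psi^-$. So these measures form a polytope. By mixing we may assume that $\nu$ is a vertex, and by induction that it charges all $n$ points.

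The probability measures on these points with given mean and variance depend on $n-3\ge1$ parameters. Hence $\nu$ turns into an equality one of the tests which do not hold automatically. By symmetry, we may assume that
\[
\psi_\nu^+(t)=0,\qquad t=y_i+1>m.
\]
By \eqref{e.gaps}, $i\ne1$, and the tests with $i=n-1$ and $i=n$ hold for every measure on $\{y_1,\dots,y_n\}$. So we may take $2\le i\le n-2$.

The point $t$ is a local maximum of $\psi_\nu^+$. Let $\nu'$ be as in \eqref{e.portion}, let $\rho>0$ be its mass, and put
\[
\nu'':=\nu-\nu'+\frac\rho2(\delta_{t-1}+\delta_{t+1}).
\]
The probability measures $\nu'/\rho$ and $\nu''$ have variance $1$, means $t$ and $m$, and fewer than $n$ atoms each. Let us check that they are admissible.

On $[t,\infty)$ we have $\psi_{\nu'}^+=\psi_\nu^+\le0$. On $(-\infty,t]$ we have $\psi_{\nu'}^-\le0$, since $\nu'$ is carried by $[t-1,\infty)$ and so the integrand is nonpositive.

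On $(-\infty,t]$ we have $\psi_{\nu''}^+=\psi_\nu^+$, because the two exchanged measures are carried by $[t-1,\infty)$ and have the same moments of orders $0,1,2$. On $[t,\infty)$ only the atom $t+1$ contributes to $\psi_{\nu''}^+$, and its contribution is nonpositive. Further, $\psi_{\nu''}^-=\psi_\nu^-$ on $(-\infty,t-2]$. If $m>t-2$, then $\psi_{\nu''}^-$ is convex on $[t-2,m]$, because $\nu''$ does not charge $(t-1,t+1)$. It is nonpositive at both ends of this interval, hence on all of it.

By induction there are zigzags for $\nu''$ and for $\nu'/\rho$. By Lemma~\ref{l.stop}, the first one reaches $(t,0)$ with probability $\rho$, and on the complementary event $M_\tau$ has the distribution $\nu-\nu'$. We stop it at $(t,0)$ and continue with the second one.
\end{proof}

\subsection{Construction of the extremal pair}\label{ss.constr}
We now join strips of different widths. The junctions correspond to the points where $V_h$ touches its concave majorant.

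\begin{prop}\label{p.step}
If $h\in\D$ takes finitely many values and $\varepsilon>0$, then there is a zigzag from $(0,0)$ with $M_\tau^\da=h$ and $|N_\tau^\da-\Lambda h|\le\varepsilon$.
\end{prop}

\begin{proof}
We may assume that $h\ne0$. Write $V:=V_h$ and $\hat V:=\hat V_h$. Since $W_h\ge\|h\|_1^2$ on $(0,1)$, we have $\check W_h(u)\ge\|h\|_1^2(1-u)$, hence $\Lambda h\ge\|h\|_1>0$. Let
\[
C:=\{u\in(0,1):\ \hat V(u)=V(u)\}.
\]
Near $0$ we have $V=0<\hat V$, and $V(1-)<\hat V(1)$. So $C$ is compact. On each component of $(0,1)\setminus C$ the function $\hat V$ is affine, that is, $\Lambda h$ is constant. If $u\in C$, then
\[
Th(u+)^2=V'(u+)\le\hat V'(u+)\le\hat V'(u-)\le V'(u-)=Th(u-)^2.
\]
But $Th$ can only jump upwards. Therefore $h$ and $\Lambda h$ are continuous at $u$, and
\begin{equation}\label{e.contact}
\Lambda h(u)=Hh(u)-h(u),\qquad u\in C.
\end{equation}
By compactness we can choose $0=u_0<u_1<\dots<u_k<u_{k+1}=1$, with $u_1,\dots,u_k\in C$, so that every block $(u_{j-1},u_j)$ is of one of two kinds:
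\begin{itemize}
\item[(I)] it does not meet $C$;
\item[(II)] $h$ is constant on its closure, and $\Lambda h(u_{j-1})-\Lambda h(u_j)\le\varepsilon$.
\end{itemize}
We take $u_1=\min C$ and $u_k=\max C$, so that the first and the last block are of kind (I). If $C$ is empty, then $k=0$. For $1\le j\le k$ put $t_j:=Hh(u_j)$ and $\lambda_j:=\Lambda h(u_j)$. By \eqref{e.contact}, $t_j-\lambda_j=h(u_j)$.

For $j=1,\dots,k$ we construct a zigzag $\mathcal Z_j$ from $(t_j,0)$ such that $(M_\tau,|N_\tau|)$ has the law of $(h,\ell)$ under the uniform distribution on $(0,u_j)$. Here $\ell$ is a function with $|\ell-\Lambda h|\le\varepsilon$, defined block by block.

\smallskip
\textit{Blocks of kind} (II). Let $a$ be the value of $h$ on the block, so that $t_j=a+\lambda_j$ and $t_{j-1}=a+\lambda_{j-1}$. From $\{t_j,t_j\}$ we run one number to $a-\lambda_j$ (stop) or to $t_{j-1}$. In the latter case we run the other number to $a-\lambda_{j-1}$ (stop) or to $t_{j-1}$. If we have stopped, then $M=a$ and $|N|\in\{\lambda_{j-1},\lambda_j\}$. Otherwise we are at $(t_{j-1},0)$. The probability $\rho$ of this satisfies $t_j=\rho t_{j-1}+(1-\rho)a$, so $\rho=u_{j-1}/u_j$. Continuing with $\mathcal Z_{j-1}$, we obtain $\mathcal Z_j$.

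\smallskip
\textit{Blocks of kind} (I). Let $j\le k+1$, and let $\lambda$ be the value of $\Lambda h$ on the block. By continuity, $\lambda=\lambda_{j-1}$ if $j\ge2$, and $\lambda=\lambda_j$ if $j\le k$. Define a nonincreasing function on $(0,u_j)$ by
\[
\tilde h:=\begin{cases}t_{j-1}+\lambda&\text{on }(0,u_{j-1}/2),\\ t_{j-1}-\lambda&\text{on }[u_{j-1}/2,u_{j-1}),\\ h&\text{on }[u_{j-1},u_j),\end{cases}
\]
with $\tilde h:=h$ if $j=1$. Let $\nu$ be its law under the uniform distribution on $(0,u_j)$. Over $(0,u_{j-1})$, the functions $\tilde h$ and $h$ have the same integral, and the integral of $\tilde h^2-h^2$ is $\lambda^2u_{j-1}-V(u_{j-1})$. So for $u_{j-1}\le u\le u_j$ with $0<u<1$,
\begin{equation}\label{e.var}
\int_0^u\tilde h^2-\frac1u\Big(\int_0^u\tilde h\Big)^2=V(u)-V(u_{j-1})+\lambda^2u_{j-1}=\lambda^2u-\big(\hat V(u)-V(u)\big)\le\lambda^2u.
\end{equation}
On $(0,u_{j-1})$ the oscillation of $\tilde h$ is $2\lambda$. It follows that all the upper portions of $\nu$ have variance at most $\lambda^2$.

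Suppose that $j\le k$. Then $\nu$ has mean $t_j$, and by \eqref{e.var} its variance is exactly $\lambda^2$. It is carried by $[t_j-\lambda,\infty)$. On this half-line the function $(y-t_j)^2-\lambda^2$ is first nonpositive and then positive, and its $\nu$-integral is zero. So its integral over every lower portion is nonpositive, and the lower portions have variance at most $\lambda^2$. Proposition~\ref{p.strip} gives a zigzag from $(t_j,0)$ for $\nu$. If $j=1$, this is $\mathcal Z_1$. If $j\ge2$, then by Lemma~\ref{l.stop} the zigzag reaches $(t_{j-1},0)$ with probability $u_{j-1}/u_j$. Given that it does not, $M_\tau$ is distributed as $h$ on the block, and $|N_\tau|=\lambda$. We stop it at $(t_{j-1},0)$ and continue with $\mathcal Z_{j-1}$.

\smallskip
\textit{The last block.} Let $j=k+1$. Then
\[
\int_0^1\tilde h^2=V(1)-V(u_k)+\lambda^2u_k=\lambda^2.
\]
Let $\bar\nu$ be the average of $\nu$ and its reflection. It has mean $0$ and variance $\lambda^2$. Its upper portions of mass at most $1/2$ are halves of upper portions of $\nu$. Any other upper portion consists of $\nu/2$ and the reflection of a lower portion of $\nu/2$. By the sign argument used above, the integral of $y^2-\lambda^2$ over it is nonpositive. By symmetry, Proposition~\ref{p.strip} applies to $\bar\nu$ and gives a zigzag from $(0,0)$. If $k=0$, we are done.

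If $k\ge1$, we apply Lemma~\ref{l.stop} to $M$ and to $-M$. Each of the points $(\pm t_k,0)$ is reached with probability $u_k/2$. The two events are disjoint, because $M\ge t_k-\lambda\ge0$ after a visit to $(t_k,0)$, and symmetrically. Off these events $|M_\tau|$ is distributed as $h$ on $(u_k,1)$. We stop at $(\pm t_k,0)$ and continue with $\pm\mathcal Z_k$. Then $(|M_\tau|,|N_\tau|)$ has the law of $(h,\ell)$ on $(0,1)$. Since rearrangement preserves order, $|\ell-\Lambda h|\le\varepsilon$ implies $|\ell^\da-\Lambda h|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
Let $h_n\in\D$ take finitely many values and increase to $h$ a.e. By \eqref{e.W}, $W_{h_n}\le W_h$, and $W_{h_n}\to W_h$ uniformly on $[\delta,1]$ for each $\delta>0$. Let $L$ be an affine minorant of $W_h$ and let $\varepsilon>0$. Choose $\delta$ so that $L$ varies by at most $\varepsilon$ on $[0,\delta]$. Since $W_{h_n}$ is nonincreasing, for large $n$ we have $W_{h_n}\ge L-2\varepsilon$ on $(0,1]$. Therefore $\check W_{h_n}\to\check W_h$ pointwise, and by convexity $\Lambda h_n\to\Lambda h$ a.e.

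Let $(M^n,N^n)$, with lifetime $\tau_n$, be given by Proposition~\ref{p.step} for $h_n$ and $\varepsilon=1/n$. Both coordinates are stopped Brownian motions. Using Doob's inequality and the exit time from $(-a,a)$, we get
\[
\PP(\tau_n>s)\le\|h\|_1/a+a^2/s,\qquad a,s>0.
\]
So the laws of $(M^n,N^n,\tau_n)$ are tight in $C([0,\infty),\R^2)\times[0,\infty)$. Let $(M,N,\tau)$ be a limit in law of a subsequence. The paths of $(M,N)$ are constant after $\tau$, and $(M^n_{\tau_n},N^n_{\tau_n})$ converges in law to $(M_\tau,N_\tau)$. Hence $M_\infty^\da=h$ and $N_\infty^\da=\Lambda h$.

The fourth moments of $M^n_s$ and $N^n_s$ are at most $3s^2$. So $M$, $N$ and $M^2-N^2$ are martingales in the filtration generated by $(M,N)$, and $[M]=[N]$. The variables $M^n_s$ are conditional expectations of the uniformly integrable variables $M^n_{\tau_n}$, so $M$ is uniformly integrable. We map $[0,\infty]$ increasingly onto $[0,1]$. Then $M$ becomes a martingale, and $N$, being continuous on $[0,1]$, is localized by its exit times from bounded intervals. If $h\in L^2$, then $\E[N]_1=\E[M]_1=\|h\|_2^2<\infty$.
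\end{proof}

\begin{rem}{\rm
The integrand of a zigzag can be approximated in $L^2$ by elementary integrands with values $\pm1$. Hence the extremal pair of distributions is also a limit of those of real discrete-time martingales and their $\pm1$ transforms.
}\end{rem}

\section{Applications}\label{s.app}

\subsection{Reduction to one variable}
Let $\Phi,\Psi:[0,\infty)\to[0,\infty)$ be Borel functions. We ask whether
\begin{equation}\label{e.ineq}
\E\Phi(|Y_1|)\le\E\Psi(|X_1|)\quad\text{for all subordinate pairs }(X,Y).
\end{equation}

\begin{cor}\label{c.red}
{\rm (1)} Let $\Phi(\sqrt{\cdot})$ be continuous, nondecreasing and concave. Then \eqref{e.max} holds for every $h\in\D$. For arbitrary $\Psi$, \eqref{e.ineq} is equivalent to
\[
\int_0^1\Phi(\Lambda h)\le\int_0^1\Psi(h),\qquad h\in\D.
\]

{\rm (2)} Let $\Psi(\sqrt{\cdot})$ be nonconstant, nondecreasing and convex. Then \eqref{e.min} holds for every $h\in\D\cap L^2$. For arbitrary $\Phi$, \eqref{e.ineq} is equivalent to
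\[
\int_0^1\Phi(h)\le\int_0^1\Psi(\Lambda h),\qquad h\in\D\cap L^2.
\]
\end{cor}
\begin{proof}
For nonincreasing $g\ge0$ and $s>0$,
\[
\int_0^1g^2\wedge s=\inf_{0<u<1}\Big(su+\int_u^1g^2\Big),\qquad\int_0^1(g^2-s)_+=\sup_{0<u<1}\Big(\int_0^ug^2-su\Big).
\]
In (1), $\Phi(y)$ is a nonnegative mixture of $1$, $y^2$ and the functions $y^2\wedge s$. So \eqref{e.A} gives $\int_0^1\Phi(g)\le\int_0^1\Phi(\Lambda f)$. In (2), $\Psi(x)$ is such a mixture of $1$, $x^2$ and $(x^2-s)_+$, so \eqref{e.B} gives $\int_0^1\Psi(\Lambda g)\le\int_0^1\Psi(f)$. By Theorem~\ref{t.main}(2), both bounds are attained. The equivalences follow, since in (2) we have $\E\Psi(|X_1|)=\infty$ unless $X_1\in L^2$.
\end{proof}

\begin{rem}{\rm
We do not claim to describe all the possible pairs $(X_1^\da,Y_1^\da)$. If neither hypothesis of Corollary~\ref{c.red} holds, then \eqref{e.A} and \eqref{e.B} still apply, but we do not assert that they lead to the best constant.
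}\end{rem}

\subsection{Young functions and Bregman variation}
Let $\phi$ be a Young function, in the sense of \cite{BKP}, with locally absolutely continuous derivative which is positive on $(0,\infty)$. We assume that for some $a>0$,
\begin{equation}\label{e.index}
\min\{1,a\}\le\frac{t\phi''(t)}{\phi'(t)}\le\max\{1,a\}\quad\text{for a.e. }t>0,
\end{equation}
and we put $K:=\max\{a,1/a\}$. Such $\phi$ is moderate. The function $\phi(\sqrt{\cdot})$ is convex if $a\ge1$ and concave if $a\le1$. The Bregman divergence of $\phi$ is
\[
F_\phi(x,y):=\phi(y)-\phi(x)-\phi'(x)(y-x).
\]
For powers, it was applied to Burkholder's square function inequality by Bogdan and Wi\k{e}cek \cite{BW}.

\begin{lem}\label{l.hardy}
Let $0\ne h\in\D$ and $\int_0^1\phi(h)<\infty$. Put $k:=\frac a{1+a}Hh$ and $w:=\phi'(k)/(2k)$. If $a\ge1$, then
\begin{equation}\label{e.hardy}
\int_0^\infty\Big(\phi(k)+w\big(a^2(Th)^2-k^2\big)-\phi(h)\Big)\ge0.
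\end{equation}
If $a\le1$, then the inequality is reversed.
\end{lem}
\begin{proof}
Since $\phi$ is moderate, Hardy's inequality gives $\int_0^\infty\phi(k)<\infty$. All the integrands below are bounded by multiples of $\phi(k)$.

Let $a\ge1$. By \eqref{e.index}, $\phi'(t)/t^a$ is nonincreasing. This gives
\begin{equation}\label{e.h1}
(1+a)\phi(k)\ge k\phi'(k),
\end{equation}
and, for $-1\le r\le1/a$,
\begin{equation}\label{e.h2}
|\phi'(k+kr)-\phi'(k)|\le\phi'(k)\,|(1+r)^a-1|\le a^2\phi'(k)\,|r|.
\end{equation}
For the last step, note that $((1+r)^a-1)/r$ is nondecreasing in $r$, so it suffices to take $r=1/a$. Then the claim is $(1+1/a)^a\le1+a$, which is Bernoulli's inequality $(1+a)^{1-1/a}\le a$. Let $e:=h-k$, so that $-k\le e\le k/a$. Integrating \eqref{e.h2}, we get
\begin{equation}\label{e.h3}
F_\phi(k,h)\le a^2we^2.
\end{equation}
Since $aTh=k-ae$, the integrand in \eqref{e.hardy} equals
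\[
-(1+a)\phi'(k)e+\big(a^2we^2-F_\phi(k,h)\big).
\]
Further, $uk'(u)=-(k-ae)/(1+a)$, and $u\phi(k(u))$ vanishes at $0$ and at $\infty$, because $\phi(k)$ is monotone and integrable. Integrating its derivative, we obtain
\[
-a\int_0^\infty\phi'(k)e=\int_0^\infty\big((1+a)\phi(k)-k\phi'(k)\big).
\]
Now \eqref{e.hardy} follows from \eqref{e.h1} and \eqref{e.h3}. If $a\le1$, then both monotonicities and Bernoulli's inequality are reversed, and so are \eqref{e.h1}--\eqref{e.h3}.
\end{proof}

\begin{thm}\label{t.phi}
If $\phi$ satisfies \eqref{e.index}, then for every subordinate pair,
\begin{equation}\label{e.phi}
\E\phi(|Y_1|)\le\E\phi(K|X_1|).
\end{equation}
If $t\phi''(t)/\phi'(t)\to a$ as $t\to0$ or as $t\to\infty$, then $K$ is the best constant for this $\phi$.
\end{thm}
\begin{proof}
We may assume that $f:=X_1^\da$ and $g:=Y_1^\da$ are nonzero and $\int_0^1\phi(f)<\infty$.

Let $a\ge1$, so that $f\in L^2$. We use Lemma~\ref{l.hardy} with $h:=g\wedge n$. Since $Th\le Tg$, \eqref{e.V} and \eqref{e.B0} give $\int_0^u(Th)^2\le\int_0^uf^2$ for all $u>0$. The weight $w$ is nonincreasing, hence $\int_0^\infty w(Th)^2\le\int_0^\infty wf^2$. By the convexity of $\phi(\sqrt{\cdot})$ and \eqref{e.hardy},
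\[
\int_0^\infty\phi(af)\ge\int_0^\infty\big(\phi(k)+w(a^2f^2-k^2)\big)\ge\int_0^\infty\phi(g\wedge n).
\]
We let $n\to\infty$.

Let $a\le1$. We take $h:=f/a$. Now $w$ is nondecreasing, so \eqref{e.WT} and \eqref{e.A0} give $\int_0^\infty wg^2\le\int_0^\infty w\,a^2(Th)^2$. By concavity and the reversed \eqref{e.hardy},
\[
\int_0^\infty\phi(g)\le\int_0^\infty\big(\phi(k)+w(g^2-k^2)\big)\le\int_0^\infty\phi(f/a).
\]

Under the limit assumption, $\phi(sx)/\phi(s)\to x^{1+a}$ locally uniformly in $x\ge0$, as $s\to0$ or $s\to\infty$. By scaling, a smaller constant in \eqref{e.phi} would be valid in $L^{1+a}$ for bounded pairs. This contradicts the sharpness of Burkholder's constant \cite{B84}.
\end{proof}

For a real martingale $X$, the Bregman variation is $V^\phi(X)_t:=\phi(X_t)-\int_0^t\phi'(X_{s-})\dd X_s$. The $\phi$-isometry of \cite{BKP} states that $\E V^\phi(X)_1=\E\phi(X_1)$ if $\phi$ is a $C^1$ moderate Young function and $\E\phi(X_1)<\infty$.

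\begin{cor}
If $\phi$ satisfies \eqref{e.index} and $X$ is a real martingale with $\E\phi(X_1)<\infty$, then
\[
\E\phi\big(K^{-1}[X]_1^{1/2}\big)\le\E V^\phi(X)_1\le\E\phi\big(K[X]_1^{1/2}\big).
\]
\end{cor}
\begin{proof}
As in \cite{B91}, we take orthonormal vectors $e_j$ and put
\[
Z^n_s(X):=X_0e_0+\sum_{j=1}^n\big(X_{s\wedge(j/n)}-X_{s\wedge((j-1)/n)}\big)e_j.
\]
Then $[Z^n]=[X]$ and $|Z^n_1|^2\to[X]_1$ in probability. By Theorem~\ref{t.phi},
\[
\E\phi(|Z^n_1|/K)\le\E\phi(X_1)\le\E\phi(K|Z^n_1|).
\]
It remains to check that the variables $\phi(K|Z^n_1|)$ are uniformly integrable. Write $X=X'+X''$, where $X'$ is a bounded martingale and $\E\phi(2K^2X''_1)<\varepsilon$. By Theorem~\ref{t.phi}, $\E\phi(2K|Z^n_1(X'')|)<\varepsilon$, and the sequence $Z^n_1(X')$ is bounded in every $L^p$. This suffices, because $\phi$ is convex and of polynomial growth.
\end{proof}

\subsection{Examples}
Let $h(u)=u^{-1/p}$ with $p>1$. Then $Th=h/(p-1)$ on $(0,1)$, so $W_h$ is convex there, and for some $u_0\in(0,1)$,
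\[
\Lambda h(u)=\frac{h(u\wedge u_0)}{p-1}.
\]
Here we see both of Burkholder's constants, $1/(p-1)$ in \eqref{e.max} and $p-1$ in \eqref{e.min}.

Let $h=\mathbf 1_{(0,\theta)}$ with $\theta\le1/4$. Then $W_h(u)=\theta\wedge(\theta^2/u)$ on $(0,1)$. So $\Lambda h$ equals $1/2$ on $(0,2\theta)$, $\theta/u$ on $[2\theta,1/2)$, and $2\theta$ on $[1/2,1)$. For instance, if $|X_1|$ is the indicator of an event of probability $\theta$, then the largest possible value of $\E|Y_1|$ is
\[
\theta\Big(2+\log\frac1{4\theta}\Big).
\]

For $h\in\D\cap L^2$, there is a subordinate pair with $X_1^\da=h$ and $|Y_1|=\|h\|_2$ a.s. if and only if $\Lambda h$ is constant. By \eqref{e.Vhat}, this means that the variance of $h$ on every interval $(0,u)$ is at most $\|h\|_2^2$. The exponential distribution, $h(u)=\log(1/u)$, is an example.

Finally, we show how Suh's weak type inequality \cite{Suh} follows from \eqref{e.B0}. Let $p\ge2$, $f\in L^p$, $0<u<1$, and $\eta(s):=1\wedge(2u/s)^{1/(p-1)}$. Then $\int_0^\infty\eta^p=2up$ and $\int_u^\infty\eta(s)^{2-p}s^{-2}\dd s=p/(2u)$. By \eqref{e.WT}, the Cauchy--Schwarz inequality, \eqref{e.B0} and H\"older's inequality,
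\[
Hg(u)^2\le\frac p{2u}\int_0^\infty\eta^{p-2}(Tg)^2\le\frac p{2u}\int_0^\infty\eta^{p-2}f^2\le\frac p{2u}(2up)^{1-2/p}\|f\|_p^2.
\]
Thus $u\,Hg(u)^p\le\frac12p^{p-1}\|f\|_p^p$, and in particular $\PP(|Y_1|\ge1)\le\frac12p^{p-1}\E|X_1|^p$.

\appendix
\section{Two special functions}\label{a.U}
The function $\widetilde U_t$ in \eqref{e.U} is Burkholder's function for the weak type $(1,1)$ inequality \cite{B91}. For its companion $U_t$, see Os\k{e}kowski \cite{O11,Obook}. The following lemma is known, and we include a proof in our setting.

\begin{lem}\label{l.U}
If $(X,Y)$ is a subordinate pair and $t\ge0$, then $\E\widetilde U_t(|X_1|,|Y_1|)\le0$. If $X_1\in L^2$, then also $\E U_t(|X_1|,|Y_1|)\le0$.
\end{lem}
\begin{proof}
The case $t=0$ is clear. Let $t>0$ and $\sigma:=\inf\{s:|X_s|+|Y_s|\ge t\}$. On $\{\sigma\le1\}$,
\begin{equation}\label{e.exit}
|X_{\sigma-}|+|Y_{\sigma-}|\le t\le|X_\sigma|+|Y_\sigma|.
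\end{equation}

Suppose that $X_1\in L^2$. Then $Z:=(|Y|-t)^2-|X|^2$ is a supermartingale, and $U_t(|X_1|,|Y_1|)\le Z_1\mathbf 1_{\sigma\le1}$. By \eqref{e.exit},
\[
t-|X_\sigma|\le|Y_\sigma|\le|Y_{\sigma-}|+|\Delta X_\sigma|\le t+|X_\sigma|.
\]
So $Z_\sigma\le0$ on $\{\sigma\le1\}$, and optional sampling gives the second assertion.

Next, $\widetilde U_t(x,y)$ equals $y^2-x^2$ if $x+y<t$, and $t^2-2tx$ otherwise. It never exceeds $t^2-2tx$. Since $|X|$ is a submartingale,
\[
\E\widetilde U_t(|X_1|,|Y_1|)\le\E\widetilde U_t(|X_{\sigma\wedge1}|,|Y_{\sigma\wedge1}|).
\]
The process $L:=|Y|^2-|X|^2+[X]-[Y]$ is a local martingale with $L_0=0$. We claim that $\widetilde U_t(|X_s|,|Y_s|)\le L_s$ for $s\le\sigma\wedge1$. This is obvious for $s<\sigma$. At $s=\sigma$ we need $L_\sigma+|X_\sigma|^2\ge(t-|X_\sigma|)^2$. If $|X_\sigma|\le t$, this follows from \eqref{e.exit}. If $|X_\sigma|>t$, then $|\Delta X_\sigma|-|Y_{\sigma-}|\ge|X_\sigma|-t>0$, and
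\[
L_\sigma+|X_\sigma|^2\ge|Y_\sigma|^2+|\Delta X_\sigma|^2-|\Delta Y_\sigma|^2\ge\big(|\Delta X_\sigma|-|Y_{\sigma-}|\big)^2.
\]
This proves the claim. In particular, $L_{s\wedge\sigma}\ge-t^2-2t|X_{s\wedge\sigma}|$, and the values of $X$ at stopping times are uniformly integrable. Localization and Fatou's lemma give $\E L_{\sigma\wedge1}\le0$, which completes the proof.
\end{proof}

\end{document}
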